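\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Fq}{\mathfrak{F}_{\rm q}}
\newcommand{\Fqa}{\mathfrak{F}_{\rm qa}}
\newcommand{\Fqc}{\mathfrak{F}_{\rm qc}}

\begin{document}

\title{Repeatable quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum channel is repeatable if a finite dimensional memory, evolving unitarily and never reset, can apply it to every member of an infinite sequence of inputs. Ryb\'ar and Ziman asked in 2008 which unital channels are repeatable. We determine this class up to its boundary: it has the same closure and the same interior as the class of channels that factorise through a finite dimensional tracial ancilla. We show that every channel with such an ancilla can be applied exactly $n$ times using $O(\log n)$ qubits, while the channels outside the closure need linearly many. We show that the qutrit Werner-Holevo channel with parameter $\lambda$ is repeatable precisely when $\lambda>2/27$, although it is catalytic only when $\lambda\geq 1/3$. We also show that repeatability is undecidable.
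\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

Repeatable quantum channels were introduced by T. Ryb\'ar and M. Ziman in \cite{rz}, within the theory of channels with memory developed by D. Kretschmann and R. F. Werner \cite{kw}. A device couples each incoming system to its memory by a fixed unitary and then releases it. The device repeats a channel $\Phi$ if each output, taken on its own, is the image of the corresponding input under $\Phi$, whatever the earlier inputs were. It was shown in \cite{rz} that a finite dimensional memory suffices for mixed unitary channels and never suffices for non-unital ones. The case of the remaining unital channels was left as an open problem, as was the question of what can be achieved with a maximally mixed memory.

The known positive results come from catalysis. A channel is catalytic if it has a dilation which returns the environment to its initial state for every input (see \cite{bwge, ps, lsbnw}), and such a channel is clearly repeatable. S. H. Lie, J. Son, P. Boes, N. H. Y. Ng and H. Wilming \cite{lsbnw} proved that the catalytic channels lie strictly between the mixed unitary ones and those with a finite dimensional tracial ancilla. In particular, repeatable channels need not be mixed unitary. We are not aware of an earlier example of a repeatable channel that is not catalytic, or of a unital channel that is not repeatable. Several related problems have been studied. J. Levick and R. T. W. Martin \cite{lm} dilated finitely many powers of a channel to a matrix algebra, and J. Li and P. Lipka-Bartosik \cite{ll} examined the repeated preparation of states. S. Douglas \cite{dou}, and S. Douglas and N. Mghirbi \cite{dm}, estimated the memory needed to imitate $n$ \emph{independent} uses of a channel. This is a stronger requirement and, as noted in \cite{dou}, their setting leaves the question of \cite{rz} unresolved.

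Our main result, Theorem \ref{th_main}, answers that question in terms of the factorisable maps of C. Anantharaman-Delaroche \cite{ade}, in the form given to them by U. Haagerup and M. Musat \cite{hm1, hm2}. Let $\Fq$ be the set of channels on $M_d$ with a finite dimensional tracial ancilla, $\Fqa$ be its closure, and $\mathfrak R$ be the set of repeatable channels. We prove in Section \ref{s_char} that
$$\operatorname{int}\Fqa\subseteq \mathfrak R\subseteq \Fq.$$
More precisely, a channel belongs to $\Fqa$ if and only if every positive amount of depolarising noise makes it exactly repeatable, and the memory can then be chosen maximally mixed. We start from a suggestion in \cite{rz}, to reset the ancilla by a random unitary. The obstacle is that the ancilla becomes correlated with the key that selects the unitary. We remove the correlation by occasionally exchanging the ancilla with the inputs, at times hidden by a random clock.

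In Section \ref{s_growth}, we estimate the memory needed for $n$ exact uses. It consists of $O(\log n)$ qubits for the channels in $\Fq$, and of linearly many for the channels outside $\Fqa$.

Section \ref{s_hier} is devoted to the boundary of $\Fqa$ and to the position of $\mathfrak R$ among the known classes. We settle the problem completely for the qutrit Werner-Holevo family of \cite{mw, hm2}. It follows that $\mathfrak R$ is not closed, that it differs from $\Fq$, and that the catalytic channels are not dense in it. We do not give an intrinsic description of the repeatable boundary points in general. We show, however, using the theorem ${\rm MIP}^*={\rm RE}$ \cite{jnvwy}, that no algorithm recognises the repeatable channels.

\section{A characterisation theorem}\label{s_char}

The aim of this section is Theorem \ref{th_main}. We first fix notation and recall the required facts.

Let $d\geq 2$. We write $M_d$ for the $d$ by $d$ complex matrices, $e_{ij}$ for the matrix units, $\Tr$ for the trace and $\tr$ for the normalised trace. States on matrix algebras are identified with density matrices, and $\pi=I/d$. A \emph{channel} is a completely positive trace preserving map on $M_d$, and $\Omega(x)=\Tr(x)\pi$ is the completely depolarising channel. Distances between channels are measured in the diamond norm $\|\cdot\|_\diamond$. We set $\Ad u(x)=uxu^*$; the convex combinations of the channels $\Ad u$, with $u$ unitary, are called \emph{mixed unitary}. On a Hilbert space of dimension $q$, the Weyl unitaries $(w_g)_{g\in G}$, where $|G|=q^2$ and $w_0=I$, satisfy
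\begin{equation}\label{eq_weyl}
\frac{1}{q^2}\sum_{g\in G}w_gxw_g^*=\Tr(x)\frac{I}{q}.
\end{equation}

A \emph{device} is a triple $(\cl N,U,\xi)$. Here $\cl N$, the \emph{memory}, is a von Neumann algebra with a normal faithful tracial state $\tau$; the operator $U\in M_d\otimes\cl N$ is unitary; and $\xi$ is a \emph{density}, that is, $\xi\in\cl N^+$ and $\tau(\xi)=1$. For $\rho\in M_d$ and $y\in\cl N$, set
$$\Phi_y(\rho)=(\id\otimes\tau)\big(U(\rho\otimes y)U^*\big),\qquad
\Gamma_\rho(y)=(\Tr\otimes\id)\big(U(\rho\otimes y)U^*\big).$$
Thus a memory with density $y$ applies the channel $\Phi_y$, and moves to $\Gamma_\rho(y)$ on the input $\rho$. The densities $\Gamma_{\rho_k}\cdots\Gamma_{\rho_1}(\xi)$, where $k\geq0$ and $\rho_1,\dots,\rho_k$ are states, are called \emph{reachable in $k$ steps}. The device \emph{repeats $\Phi$ with error $\varepsilon$} if $\|\Phi_\eta-\Phi\|_\diamond\leq\varepsilon$ for every reachable $\eta$. It \emph{repeats} $\Phi$ if this holds with $\varepsilon=0$.

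We call the device \emph{finite} if $\dim\cl N<\infty$. A channel is \emph{repeatable} if some finite device repeats it, and $\mathfrak R$ denotes the set of such channels. A finite memory can be embedded in $\cl B(K)$, with $\dim K<\infty$, and the densities replaced by the corresponding density matrices. Our definition is therefore that of \cite{rz}. When working on $K$, we use density matrices and $\Tr$ in place of densities and $\tau$.

A channel $\Phi$ is \emph{factorisable} with \emph{ancilla} $\cl N$ if $\Phi=\Phi_1$ for some unitary $U=(u_{ij})\in M_d\otimes\cl N$ \cite[Theorem 2.2]{hm1}. In this case $\Phi$ is unital and
\begin{equation}\label{eq_mom}
\Phi(e_{jl})_{ik}=\tau(u_{ij}u_{kl}^*),\qquad 1\le i,j,k,l\le d.
\end{equation}
We write $\Fqc$ for the set of factorisable channels, $\Fq$ for the subset of those with a finite dimensional ancilla, and $\Fqa=\overline{\Fq}$; the subscripts follow \cite{ctt}. Taking direct sums of ancillas shows that these sets are convex. The elements of $\Fqa$ are the channels with an ancilla that embeds in an ultrapower of the hyperfinite ${\rm II}_1$ factor \cite[Theorem 3.6]{hm2}.

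Interiors are taken in the real affine space $\mathfrak A$ of all unital, trace preserving and $*$-preserving linear maps on $M_d$. By a theorem of J. Watrous \cite{wat}, $t\Theta+(1-t)\Omega$ is mixed unitary whenever $\Theta$ is a unital channel and $0\le t\leq 1/(d^2-1)$. The Choi matrix of $\Omega$ is a positive multiple of the identity. Hence the mixed unitary channels contain a ball of $\mathfrak A$ centred at $\Omega$, whose radius can be computed from $d$.

The proof of the theorem rests on four lemmas. The commutation relation in the first of them is a form of the equilibrium lemma of \cite{lsbnw}.

\begin{lemma}\label{l_stat}
Suppose that $(\cl N,U,\xi)$ repeats $\Phi$ with error $\varepsilon\geq0$. Then so does a device $(\cl N_0,U_0,1)$, where $\cl N_0$ is a von Neumann subalgebra of a corner of $\cl N$. If $\Gamma_\rho(\xi)=\xi$ for all states $\rho$, then the new device has the same property.
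\end{lemma}

\begin{proof}
The map $\Gamma_\pi$ is unital, positive, $\tau$-preserving and contractive on $L^2(\cl N,\tau)$. By the mean ergodic theorem, the averages $\frac1n\sum_{k<n}\Gamma_\pi^k(\xi)$ converge in $L^2$ to a density $h\leq\|\xi\|1$ with $\Gamma_\pi(h)=h$. Thus $1\otimes h$ is the orthogonal projection of $U(1\otimes h)U^*$ onto $1\otimes L^2(\cl N,\tau)$. The two operators have the same $2$-norm, so they coincide, and the entries of $U$ commute with $h$.

Let $e$ be the support of $h$, and set
$$\cl N_0=\{y\in e\cl Ne: yh=hy\},\qquad \tau_0=\tau(h\,\cdot),\qquad U_0=U(1\otimes e).$$
Then $\tau_0$ is a normal faithful tracial state on $\cl N_0$, and $U_0$ is a unitary in $M_d\otimes\cl N_0$. The maps $\Phi^0_y$ and $\Gamma^0_\rho$ of the new device satisfy
$$\Phi^0_y=\Phi_{hy},\qquad h\Gamma^0_\rho(y)=\Gamma_\rho(hy),\qquad y\in\cl N_0.$$
The channels it applies are therefore of the form $\Phi_\eta$ with $\eta=\Gamma_{\rho_k}\cdots\Gamma_{\rho_1}(h)$. Such an $\eta$ is an $L^2$-limit of convex combinations of densities reachable from $\xi$, whence $\|\Phi_\eta-\Phi\|_\diamond\leq\varepsilon$. Under the last assumption, $h=\xi$ and $h\Gamma^0_\rho(e)=h$, so $\Gamma^0_\rho(e)=e$.
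\end{proof}

For a positive integer $t$, let $\nu(t)$ be the exponent of $2$ in $t$. Between two odd multiples of $2^j$ lies a multiple of $2^{j+1}$, so $\nu$ attains its maximum on an interval of integers exactly once. This familiar property, which also underlies conflict-free colourings of intervals \cite{elrs}, allows a few keys to perform many resets.

Let $Q$ be a Hilbert space of dimension $q$, with Weyl unitaries $(w_g)_{g\in G}$. For ${\bf g}=(g_0,\dots,g_{k-1})\in G^k$ and $1\leq t<2^k$, set $\theta_t^{\bf g}=\Ad w_{g_{\nu(t)}}$.

\begin{lemma}\label{l_ruler}
Let $1\leq a\leq b<2^k$. Let $\sigma$ be a state and $\Lambda_a,\dots,\Lambda_{b-1}$ be channels on $\cl B(Q)$, none of which depends on ${\bf g}$. Then
$$\frac1{|G|^k}\sum_{{\bf g}\in G^k}\theta_b^{\bf g}\Lambda_{b-1}\theta_{b-1}^{\bf g}\cdots\Lambda_a\theta_a^{\bf g}(\sigma)=\frac Iq.$$
\end{lemma}

\begin{proof}
We use induction on $b-a$. Let $t$ be the point at which $\nu$ attains its maximum on $[a,b]$. The variable $g_{\nu(t)}$ occurs only in $\theta_t^{\bf g}$. By (\ref{eq_weyl}), averaging over it replaces the output of $\theta_t^{\bf g}$ by $I/q$, for all values of the other variables. If $t=b$, we are done. Otherwise, what remains is the average for the interval $[t+1,b]$ and the state $\Lambda_t(I/q)$.
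\end{proof}

Let $\mathfrak M$ be the set of channels that are repeated by a device whose memory is a finite dimensional Hilbert space, initially in the maximally mixed state.

\begin{lemma}\label{l_clock}
Let $r,L\in\bb N$ and $Q=(\bb C^d)^{\otimes r}$. Let $V$ be a unitary on $\bb C^d\otimes Q$, and $\Psi(\rho)=\Tr_Q\big(V(\rho\otimes I/d^r)V^*\big)$. Then
$$\frac{L}{L+r}\Psi+\frac{r}{L+r}\Omega\in\mathfrak M.$$
The memory can be taken of dimension $(L+r)d^{\,r+2rk+2}$, where $k=\lceil\log_2(L+1)\rceil$.
\end{lemma}

\begin{proof}
Let $(w_g)_{g\in G}$ and $(w'_{g'})_{g'\in G'}$ be the Weyl unitaries on $Q$ and on $\bb C^d$. Let $F_j$ be the unitary on $\bb C^d\otimes Q$ that exchanges $\bb C^d$ with the $j$-th factor of $Q$. The memory is
$$K=Q\otimes\ell^2(\bb Z_{L+r}\times G^k\times G').$$
We call $c\in\bb Z_{L+r}=\{1,\dots,L+r\}$ the clock and $({\bf g},g')$ the key. Set
$$U_{c,{\bf g},g'}=\begin{cases}V(I\otimes w_{g_{\nu(c)}}) & \text{if } 1\leq c\leq L,\\ (w'_{g'}\otimes I)F_{c-L} & \text{if } L<c\leq L+r,\end{cases}$$
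and let $U=\sum U_{c,{\bf g},g'}\otimes|c+1,{\bf g},g'\rangle\langle c,{\bf g},g'|$.

Fix input states $\rho_1,\dots,\rho_n$. The memory stays block diagonal with respect to the clock and the key, and these stay uniformly distributed. A step with clock value $t\leq L$ and input $\rho$ acts on $Q$ as $\Lambda\circ\theta_t^{\bf g}$, where $\Lambda(\sigma)=\Tr_{\bb C^d}\big(V(\rho\otimes\sigma)V^*\big)$. A step with clock value $L+j$ discards the $j$-th factor of $Q$ and replaces it by $\rho$; we call this an exchange step. In particular, the state of $Q$ after $n$ steps, given the current clock value $c$ and the key, does not depend on $g'$. Denote it by $\sigma_{c,{\bf g}}$.

If $c>L$, averaging over $g'$ shows that the next output is $\pi$. Suppose that $c\leq L$ and let $a=\max\{1,c-n\}$. The last $c-a$ steps had the clock values $a,\dots,c-1$. We claim that the state of $Q$ before these steps does not depend on the key. If $n\leq c-1+r$, that state is obtained from $I/d^r$ by exchange steps alone. If $n>c-1+r$, it follows $r$ consecutive exchange steps, and is hence a tensor product of $r$ of the inputs. This proves the claim.

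By Lemma \ref{l_ruler}, the average of $\theta_c^{\bf g}(\sigma_{c,{\bf g}})$ over ${\bf g}$ is $I/d^r$. Given $c\leq L$, the next input is therefore subjected to $\Psi$. Averaging over $c$ completes the proof.
\end{proof}

\begin{lemma}\label{l_nbhd}
The set $\mathfrak M$ is closed under convex combinations with rational coefficients and contains a neighbourhood of $\Omega$ in $\mathfrak A$.
\end{lemma}

\begin{proof}
In a direct sum of devices, the weight of each summand stays constant. Taking the summands with suitable multiplicities gives the first claim. Since $\Ad u\in\mathfrak M$ for each unitary $u$, all uniform averages of unitary channels belong to $\mathfrak M$.

The unitary group is connected and, by Watrous's theorem, the unitary channels affinely span $\mathfrak A$. Hence the ranges of the differentials of $u\mapsto\Ad u$ together span $\mathfrak A-\Omega$; otherwise a non-constant affine function on $\mathfrak A$ would be constant on the unitary channels. For some $N$, the map $(u_1,\dots,u_N)\mapsto\frac1N\sum_i\Ad u_i$ thus has a surjective differential at some point. It follows that $\mathfrak M$ contains a non-empty open subset $O$ of $\mathfrak A$.

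Fix $\Theta_0\in O$. The channels
$$\frac1{d^2}\Big(\Theta+\sum_{g'\neq0}\Ad w'_{g'}\circ\Theta_0\Big),\qquad\Theta\in O,$$
belong to $\mathfrak M$ and form an open set. By (\ref{eq_weyl}), the choice $\Theta=\Theta_0$ gives $\Omega$.
\end{proof}

\begin{theorem}\label{th_main}
The following are equivalent, for a channel $\Phi$ on $M_d$:
\begin{itemize}
\item[(i)] $\Phi\in\Fqa$;
\item[(ii)] for every $\varepsilon\in(0,1]$, the channel $(1-\varepsilon)\Phi+\varepsilon\Omega$ is repeatable with a maximally mixed memory;
\item[(iii)] $\Phi$ is a limit of repeatable channels;
\item[(iv)] for every $\varepsilon>0$, some finite device repeats $\Phi$ with error $\varepsilon$.
\end{itemize}
Moreover, $\operatorname{int}\Fqa\subseteq\mathfrak R\subseteq\Fq$.
\end{theorem}

\begin{proof}
Lemma \ref{l_stat} shows that a channel repeated by a finite device with error $\varepsilon$ is within $\varepsilon$ of an element of $\Fq$. This gives (iv)$\Rightarrow$(i) and the inclusion $\mathfrak R\subseteq\Fq$. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

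(i)$\Rightarrow$(ii) We first show that $\mathfrak M$ is dense in $\Fqa$. An element of $\Fq$ is a convex combination $\sum_j\lambda_j\Psi_j$, where $\Psi_j$ is given by a unitary $V_j\in M_d\otimes M_{q_j}$. Take the direct sum of $\lfloor\lambda_jd^r/q_j\rfloor$ copies of $V_j$, for all $j$, and complete it by the identity to a unitary in $M_d\otimes M_{d^r}$. The resulting channels converge to $\sum_j\lambda_j\Psi_j$ as $r\to\infty$. Each of them lies in $\overline{\mathfrak M}$, by Lemma \ref{l_clock} with $L\to\infty$.

Now choose a rational number $s\in(0,\varepsilon)$, and let
$$\Phi'=\frac{1-\varepsilon}{1-s}\Phi+\frac{\varepsilon-s}{1-s}\Omega\in\Fqa.$$
By Lemma \ref{l_nbhd}, if $\Psi\in\mathfrak M$ is close enough to $\Phi'$, then $\Theta=\Omega+\frac{1-s}{s}(\Phi'-\Psi)$ belongs to $\mathfrak M$. By the same lemma,
$$(1-\varepsilon)\Phi+\varepsilon\Omega=(1-s)\Psi+s\Theta\in\mathfrak M.$$

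Finally, the segment from $\Omega$ to an interior point of $\Fqa$ can be prolonged within $\Fqa$. Every interior point therefore has the form appearing in (ii).
\end{proof}

\begin{remark}\label{r_window}
A repeatable channel can be made memoryless on all windows of a prescribed length $k$. Take $k$ copies of a device repeating $\Phi$, let each input meet the first copy, and permute the copies cyclically after each step. The copies then serve disjoint sets of inputs, and each is used once in any $k$ consecutive steps. Since product states span the tensor product, the map sending the first $n+k$ inputs to the last $k$ outputs is $\Tr^{\otimes n}\otimes\,\Phi^{\otimes k}$ for every $n$. This holds for entangled inputs as well.
\end{remark}

\section{The growth of the memory}\label{s_growth}

In this section, we consider finitely many uses. Let $m_\Phi(n)$ be the least dimension of a Hilbert space $K$ carrying a device such that $\Phi_\eta=\Phi$ whenever $\eta$ is reachable in fewer than $n$ steps. Using $n$ Stinespring environments in turn gives $m_\Phi(n)\leq d^{2n}$. The entropy argument of \cite{rz} shows that the growth is exponential if $\Phi$ is not unital, and the next lemma extends this to all channels outside $\Fqa$.

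The proof is an application of a spectral decomposition argument of A. Connes \cite{con}. An approximation result of this kind is alluded to in \cite[Section 8]{dou}, and we claim no priority for it. We write $S$ for the von Neumann entropy, with natural logarithms. In this section, $\|\cdot\|_2$ is the unnormalised Hilbert-Schmidt norm.

\begin{lemma}\label{l_gain}
Let $\dim K<\infty$, let $U$ be a unitary on $\bb C^d\otimes K$ and $\xi$ be a state on $K$. Set $\xi'=\Gamma_\pi(\xi)$ and $\delta=S(\xi')-S(\xi)$. Then $\delta\geq0$ and $\dist(\Phi_\xi,\Fq)\leq6d\,\delta^{1/4}$.
\end{lemma}

\begin{proof}
Let $\alpha=U(\pi\otimes\xi)U^*$ and $\beta=\pi\otimes\xi'$. Their relative entropy equals $\delta$, so
$$\delta\geq-2\ln\Tr(\alpha^{1/2}\beta^{1/2})\geq\|\alpha^{1/2}-\beta^{1/2}\|_2^2.$$
Let $(a_i,x_i)$ and $(b_j,y_j)$ be orthonormal eigensystems of $\alpha$ and $\beta$. By the Cauchy-Schwarz inequality,
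$$\int_0^\infty\|1_{(t,\infty)}(\alpha)-1_{(t,\infty)}(\beta)\|_2^2\,dt=\sum_{i,j}|a_i-b_j|\,|\langle x_i,y_j\rangle|^2\leq2\delta^{1/2}.$$
Set $p_t=1_{(t,\infty)}(\xi)$, $p_t'=1_{(t,\infty)}(\xi')$ and $e_t=U(I\otimes p_t)U^*$. For $0<t<\|\xi\|$, define $\gamma_t\geq0$ by $\|e_t-I\otimes p'_t\|_2^2=\gamma_t^2\,d\Tr p_t$. After a change of variable, we obtain
\begin{equation}\label{eq_gamma}
\int_0^{\|\xi\|}\gamma_t^2\Tr p_t\,dt\leq2\delta^{1/2}.
\end{equation}

Fix $t$ and drop it from the notation. Choose a projection $p''$, of the same rank as $p$, that contains $p'$ or is contained in it, and set $f=I\otimes p''$. We have
$$\|f-I\otimes p'\|_2^2=|\Tr e-\Tr(I\otimes p')|\leq\|e-I\otimes p'\|_2^2,$$
so $\|e-f\|_2\leq2\gamma(d\Tr p)^{1/2}$. Write $fe=v|fe|$, with $v^*v=e$ and $vv^*=f$. Then
$$\|v-e\|_2^2=2\Tr e-2\Tr|fe|\leq2\Tr e-2\Tr(efe)=\|e-f\|_2^2.$$
The operator $V=vU(I\otimes p)$ is a unitary from $\bb C^d\otimes pK$ onto $\bb C^d\otimes p''K$. Hence $\Psi(\rho)=\Tr_K\big(V(\rho\otimes p)V^*\big)/\Tr p$ defines an element of $\Fq$.

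The normalised Choi matrices of $\Psi$ and $\Phi_{p/\Tr p}$ are marginals of the Hilbert-Schmidt unit vectors $(d\Tr p)^{-1/2}V$ and $(d\Tr p)^{-1/2}U(I\otimes p)$. These vectors are at distance at most $2\gamma$. The Choi matrices are thus within $4\gamma$ in trace norm, and $\|\Psi-\Phi_{p/\Tr p}\|_\diamond\leq4d\gamma$.

Since $\xi=\int p_t\,dt$, the channel $\Phi_\xi$ is a finite convex combination of the channels $\Phi_{p_t/\Tr p_t}$, with respect to the probability measure $\Tr p_t\,dt$. By (\ref{eq_gamma}) and the Cauchy-Schwarz inequality, $\dist(\Phi_\xi,\Fq)\leq4\sqrt2\,d\,\delta^{1/4}$.
\end{proof}

\begin{theorem}\label{th_growth}
Let $\Phi$ be a channel on $M_d$. The following hold:
\begin{itemize}
\item[(i)] if $\Phi$ is repeatable then $m_\Phi$ is bounded; otherwise, $m_\Phi(n)>\sqrt n$ for all $n$;
\item[(ii)] if $\Phi\in\Fq$, there exists $C>0$ such that $m_\Phi(n)\leq Cn^C$ for all $n$;
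\item[(iii)] $\ln m_\Phi(n)\geq n\big(\dist(\Phi,\Fqa)/6d\big)^4$ for all $n$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The first claim is clear. For the second we use a dimension count, as in \cite{ll}. Let $\dim K=m$, and let $\cl R_j$ be the span of the states reachable in at most $j$ steps. If $\cl R_j=\cl R_{j+1}$, then $\cl R_j$ is invariant under all $\Gamma_\rho$. Hence $\cl R_{m^2-1}$ contains every reachable state. The condition $\Phi_y=\Tr(y)\Phi$ is linear in $y$, so a device that is correct for $m^2$ uses repeats $\Phi$.

(ii) By taking direct sums, we may assume that $\Phi$ has an ancilla $\cl B(Q)$, with $\dim Q=q$, and is given by a unitary $V$. Let $k=\lceil\log_2(n+1)\rceil$. We use the device of Lemma \ref{l_clock} with $L=n$, without exchange steps, and with the clock starting at $1$. Thus the memory is $Q\otimes\ell^2(\bb Z_n\times G^k)$, and the $c$-th step applies $V(I\otimes w_{g_{\nu(c)}})$. By Lemma \ref{l_ruler} with $a=1$ and $b=c$, this step implements $\Phi$ for every $c\leq n$. The dimension is $nq^{2k+1}\leq nq(2n)^{2\log_2q}$.

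(iii) Take a device of dimension $m=m_\Phi(n)$ that is correct for $n$ uses, and let $\xi_j=\Gamma_\pi^j(\xi)$. The $n$ increments $S(\xi_{j+1})-S(\xi_j)$, $0\leq j<n$, add up to at most $\ln m$. One of them is at most $(\ln m)/n$, and Lemma \ref{l_gain} applies to the corresponding channel $\Phi_{\xi_j}=\Phi$.
\end{proof}

\section{A hierarchy for repeatable channels}\label{s_hier}

In this section, we compare $\mathfrak R$ with its neighbouring classes. A channel is \emph{catalytic} if it equals $\Phi_\xi$ for a finite device such that $\Gamma_\rho(\xi)=\xi$ for all states $\rho$. Write $\mathfrak C$ for the set of catalytic channels; it contains the mixed unitary ones. By Theorem \ref{th_main},
$$\mathfrak C\subseteq\mathfrak R\subseteq\Fq\subseteq\overline{\mathfrak R}=\Fqa\subseteq\Fqc.$$

We first take $d=3$. The Werner-Holevo channels are
$$W_\lambda(x)=\lambda\,\frac{\Tr(x)I+x^t}{4}+(1-\lambda)\,\frac{\Tr(x)I-x^t}{2},\qquad0\leq\lambda\leq1.$$
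Note that $W_{2/3}=\Omega$. The channel $W_\lambda$ is mixed unitary if and only if $\lambda\geq1/3$ \cite{mw}, and factorisable if and only if $\lambda\geq2/27$ \cite[Section 5]{hm2}.

In $M_3\otimes M_3$, let $F$ be the flip, $p=\frac13\sum_{i,j}e_{ij}\otimes e_{ij}$, and $U_\star=F-2p$. Since $Fp=p$, the operator $U_\star$ is a self-adjoint unitary commuting with $F$. Using the identity $p(I\otimes x)=p(x^t\otimes I)$, we find that
\begin{align}
B(x,y)&:=(\id\otimes\Tr)\big(U_\star(x\otimes y)U_\star\big)\nonumber\\
&\phantom{:}=\Tr(x)y-\tfrac23(x^ty+yx^t)+\tfrac49\Tr(x^ty)I,\label{eq_B}
\end{align}
and that $(\Tr\otimes\id)\big(U_\star(x\otimes y)U_\star\big)=B(y,x)$. In particular,
$$B(x,\pi)=\tfrac{13}{27}\Tr(x)I-\tfrac49x^t=W_{2/27}(x),$$
so $W_{2/27}$ belongs to $\Fq$ and is an invertible linear map.

For a unitary $U=(u_{ij})\in M_3\otimes\cl N$, let $U^t=(u_{ji})$ and $A=\frac12(U-U^t)$. Write $\tilde\tau=\tr\otimes\tau$, and take $2$-norms with respect to $\tau$ and $\tilde\tau$. By (\ref{eq_mom}), the number $s=\|A\|_2^2$ is an affine function of the channel $\Phi=\Phi_1$:
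$$s=s(\Phi)=\frac12-\frac16\sum_{i,j}\Phi(e_{ji})_{ij},\qquad\text{and}\qquad s(W_\lambda)=1-\lambda.$$
Part (i) of the next lemma and its proof are due to Haagerup and Musat \cite[Section 5]{hm2}. We reproduce the argument in order to analyse the case of equality.

\begin{lemma}\label{l_rigid}
With the above notation, the following hold:
\begin{itemize}
\item[(i)] $s\leq25/27$;
\item[(ii)] if $U^t$ is unitary then $s\leq2/3$;
\item[(iii)] if $s=25/27$, there exist an identification $\cl N=M_3\otimes\cl N_1$ and a unitary $w\in\cl N$ such that $U=(I\otimes w)(U_\star\otimes1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $A_{ij}=\sum_k\epsilon_{ijk}v_k$, where $\epsilon_{ijk}$ is the Levi-Civita symbol. Set $h=\sum_kv_k^*v_k$, $h'=\sum_kv_kv_k^*$ and $Y=(v_j^*v_l)_{j,l}$. Then
\begin{equation}\label{eq_AA}
A^*A=I\otimes h-Y^t,\qquad(\Tr\otimes\id)(A^*A)=2h.
\end{equation}
Thus $\tau(h)=\tau(h')=\frac32s$. Since $\tilde\tau((Y^t)^2)=\tilde\tau(Y^2)=\frac13\tau(h'^2)$, we have
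\begin{equation}\label{eq_four}
\tilde\tau(|A|^4)=\tfrac13\big(\tau(h^2)+\tau(h'^2)\big)\geq\tfrac32s^2,
\end{equation}
with equality only if $h$ and $h'$ are scalars. If $U^t$ is unitary then $\|A\|\leq1$, and (\ref{eq_four}) gives $\frac32s^2\leq s$. This proves (ii).

(i) The operators $A$ and $U-A$ are orthogonal, so
\begin{equation}\label{eq_one}
s=\tilde\tau(U^*A)\leq\tilde\tau(|A|).
\end{equation}
The maps $T_-(x)=\frac12(\Tr(x)I-x^t)$ and $T_+(x)=\frac12(\Tr(x)I+x^t)-\frac13x$ have Choi matrices $\frac12(I-F)$ and $\frac12(I+F)-p$. They are hence completely positive, with norms $1$ and $\frac53$. Since $x-x^t=\frac23x-T_+(x)+T_-(x)$, we obtain $\|A\|\leq\frac53$.

Let $b=\frac65|A|$ and $\mu=\tilde\tau(b^2)=\frac{36}{25}s$. As $0\leq b\leq2$,
\begin{equation}\label{eq_poly}
b^4-11b^2+18b-8=(b-1)^2(b-2)(b+4)\leq0.
\end{equation}
By (\ref{eq_four}) and (\ref{eq_one}), $\tilde\tau(b^4)\geq\frac32\mu^2$ and $\tilde\tau(b)\geq\frac56\mu$. Applying $\tilde\tau$ to (\ref{eq_poly}) gives $\frac12(3\mu-4)(\mu+4)\leq0$. Therefore $\mu\leq\frac43$, that is, $s\leq\frac{25}{27}$.

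(iii) Equality now holds in (\ref{eq_four}), (\ref{eq_one}) and (\ref{eq_poly}). Thus $h=h'=\frac{25}{18}$, and $|A|=\frac56(1+E)$ for a projection $E$. Write $A=Z|A|$, with $Z$ unitary. Equality in (\ref{eq_one}) gives $\|(U-Z)|A|^{1/2}\|_2=0$, and hence $U=A|A|^{-1}$.

Let $3E=(f_{ij})$. We show that $(f_{ij})$ is a system of matrix units. Since $A^*A=\frac{25}{36}(1+3E)$, it follows from (\ref{eq_AA}) that $\sum_if_{ii}=1$. As $E$ is a projection,
\begin{equation}\label{eq_f}
\sum_jf_{ij}f_{jk}=3f_{ik},\qquad\text{and hence}\qquad\sum_{i,j}\|f_{ij}\|_2^2=3.
\end{equation}
By positivity, $f_{ij}=f_{ii}^{1/2}c_{ij}f_{jj}^{1/2}$ for some contractions $c_{ij}$. Therefore $\|f_{ij}\|_2^2\leq\|f_{ii}\|_2\|f_{jj}\|_2$, and
$$3\leq\Big(\sum_i\|f_{ii}\|_2\Big)^2\leq3\sum_i\tau(f_{ii}^2)\leq3\sum_i\tau(f_{ii})=3.$$
The $f_{ii}$ are thus projections, and they are mutually orthogonal because their sum is $1$. Now $f_{ij}f_{ij}^*\leq f_{ii}$, and (\ref{eq_f}) with $k=i$ forces equality. So $f_{ij}$ is a partial isometry from $f_{jj}$ onto $f_{ii}$. By (\ref{eq_f}), $f_{ik}$ is the average of the three operators $f_{ij}f_{jk}$, all of which have the same $2$-norm as $f_{ik}$. Strict convexity gives $f_{ij}f_{jk}=f_{ik}$. We may therefore identify $\cl N$ with $M_3\otimes\cl N_1$ so that $E=p\otimes1$.

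Let $A_\star$ and $v_{\star k}$ be the operators associated with $U_\star\otimes1$. Since $F^t=3p$ and $p^t=F/3$, we have
$$A_\star=\tfrac56(F-3p)\otimes1=(U_\star\otimes1)|A|,$$
and so $|A_\star|=|A|$. By (\ref{eq_AA}), $v_{\star j}^*v_{\star l}=v_j^*v_l$ for all $j,l$. Set $w=\frac{18}{25}\sum_jv_jv_{\star j}^*$. Then $wv_{\star l}=\frac{18}{25}h'v_l=v_l$, and $ww^*=\frac{18}{25}\sum_lv_lv_l^*=1$. Since $\cl N$ is tracial, $w$ is unitary. Finally, $A=(I\otimes w)A_\star$ and $U=A|A|^{-1}=(I\otimes w)(U_\star\otimes1)$.
\end{proof}

\begin{theorem}\label{th_wh}
Let $0\leq\lambda\leq1$. The following hold:
\begin{itemize}
\item[(i)] $W_\lambda\in\mathfrak C$ if and only if $W_\lambda\in\overline{\mathfrak C}$, if and only if $\lambda\geq1/3$;
\item[(ii)] $W_\lambda$ is repeatable if and only if $\lambda>2/27$;
\item[(iii)] as $n\to\infty$, the quantity $\log m_{W_\lambda}(n)$ is bounded if $\lambda>2/27$, has order $\log n$ if $\lambda=2/27$, and has order $n$ if $\lambda<2/27$.
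\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{l_stat}, a catalytic channel has a factorisation such that $\Gamma_\rho(1)=\Tr(\rho)1$ for all $\rho\in M_3$. Taking $\rho=e_{jl}$ gives $\sum_iu_{ij}u_{il}^*=\delta_{jl}1$. Hence $U^t$ is unitary, as is known for catalytic dilations (see \cite{lsbnw}). By Lemma \ref{l_rigid} (ii), $s\leq2/3$ on $\overline{\mathfrak C}$, so $W_\lambda\in\overline{\mathfrak C}$ implies $\lambda\geq1/3$. Conversely, if $\lambda\geq1/3$ then $W_\lambda$ is mixed unitary.

(ii) If $\lambda\geq1/3$, we use (i). If $2/27<\lambda<1/3$, then $W_\lambda$ is a proper convex combination of $W_{2/27}$ and $\Omega$, and Theorem \ref{th_main} applies. If $\lambda<2/27$, then $W_\lambda\notin\Fqa$ by Lemma \ref{l_rigid} (i).

Assume, towards a contradiction, that $W_{2/27}$ is repeatable. By Lemma \ref{l_stat}, it is repeated by a finite device $(\cl N,U,1)$. By Lemma \ref{l_rigid} (iii), $\cl N=M_3\otimes\cl N_1$ and $U=(I\otimes w)(U_\star\otimes1)$. For $y\in M_3$ and $z\in\cl N_1$, we thus have
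$$\Gamma_\rho(y\otimes z)=w\big(B(y,\rho)\otimes z\big)w^*,\qquad\Phi_{y\otimes1}(\rho)=\tfrac13B(\rho,y).$$
In particular, $\Gamma_\pi=\Ad w\circ(W_{2/27}\otimes\id)$ is invertible.

Let $\cl R$ be the span of the reachable densities. It is finite dimensional and invariant under $\Gamma_\pi$, hence invariant under $\Gamma_\pi^{-1}$. By (\ref{eq_B}), $\cl R$ contains
$$\Gamma_\rho(1)=w\big((\tfrac53\rho+\tfrac49I)\otimes1\big)w^*$$
for every state $\rho$. These operators span $w(M_3\otimes1)w^*=\Gamma_\pi(M_3\otimes1)$, and therefore $M_3\otimes1\subseteq\cl R$.

Since the device repeats $W_{2/27}$, we have $\Phi_\eta=\tau(\eta)W_{2/27}$ for all $\eta\in\cl R$. For a non-zero $y\in M_3$ of trace zero, this gives $\Phi_{y\otimes1}=0$. However, (\ref{eq_B}) shows that $\Phi_{y\otimes1}(I)=\frac59y$, a contradiction.

(iii) Combine (ii) with Theorem \ref{th_growth} and the bound $m_\Phi(n)\leq d^{2n}$.
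\end{proof}

\begin{corollary}\label{c_strict}
If $d=3$, then $\mathfrak R$ is not closed, and the inclusions $\overline{\mathfrak C}\subseteq\overline{\mathfrak R}$ and $\mathfrak R\subseteq\Fq$ are proper.
\end{corollary}

\begin{remark}
Lemma \ref{l_clock}, with $V=U_\star$, $r=1$ and $L=2$, gives an explicit example: eight maximally mixed qutrits repeat the non-catalytic channel $W_{22/81}$. On the other hand, $W_{2/27}$ has a maximally mixed ancilla and is not repeatable. Thus the reset by a random unitary suggested in \cite{rz} cannot in general be exact, and the noise in Theorem \ref{th_main} (ii) cannot be omitted even for channels in $\Fq$.
\end{remark}

We return to arbitrary $d$. The construction in part (i) of the last theorem is the tensor shift used for Markov and absolute dilations \cite{kum, dlem, ctt}. For part (ii), we need the theorem of Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen \cite{jnvwy} in its synchronous form (see also \cite{gh}). It provides an algorithm that assigns to a Turing machine finite sets $\cl X$, $\cl A$ and rational numbers $c_{x,a,y,b}\geq0$ with the following property. Let
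$$\omega=\sup\sum_{x,a,y,b}c_{x,a,y,b}\tr(P_{x,a}P_{y,b}),$$
the supremum being over all families of projections, in matrix algebras of all sizes, such that $\sum_{a\in\cl A}P_{x,a}=I$ for each $x\in\cl X$. Then $\omega=1$ if the machine halts, and $\omega\leq1/2$ otherwise.

\begin{theorem}\label{th_cep}
\begin{itemize}
\item[(i)] A channel is repeated by some device, not necessarily finite, if and only if it is factorisable. The Connes Embedding Problem is equivalent to the density of the repeatable channels among these, for all $d$. Consequently, density fails for some $d$.
\item[(ii)] No algorithm decides, given $d$ and a unital channel on $M_d$ whose matrix has entries in $\bb Q({\rm i})$, whether the channel is repeatable.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Necessity follows from Lemma \ref{l_stat}. Conversely, let $\Phi=\Phi_1$ for a unitary $U\in M_d\otimes\cl N$. Take as memory the crossed product of $\bar\otimes_{\bb Z}\,\cl N$ by the right shift, with its canonical trace. Let $T$ be the unitary implementing the shift, and $U^{(0)}$ be the copy of $U$ at position $0$. Consider the device with unitary $(I\otimes T)U^{(0)}$ and density $1$. A density reachable in $k$ steps is supported at the positions $1,\dots,k$. It is thus independent of the copy of $\cl N$ at position $0$, and the device applies $\Phi$.

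By \cite[Theorem 3.7]{hm2}, the Connes Embedding Problem has a positive answer if and only if $\Fqa=\Fqc$ for all $d$. The remaining claims follow from Theorem \ref{th_main} and \cite{jnvwy}.

(ii) We encode projections by linear relations between unitaries, in the manner of \cite{mr}. Given a Turing machine, index the basis of $\bb C^d$ by the set $\{0\}\cup(\cl X\times\cl A\times\{1,2\})$. For a unitary $U=(u_{jl})\in M_d\otimes\cl N$, write $u_j=u_{jj}$ and $z_{x,a}=\frac12(u_0-u_{x,a,1})$, and set
\begin{align*}
f&=\operatorname{Re}\sum_{x,a,y,b}c_{x,a,y,b}\,\tau(z_{x,a}z_{y,b}^*),\\
g&=\sum_{j\neq l}\|u_{jl}\|_2^2+\sum_{x,a}\|u_0-(1-{\rm i})z_{x,a}-u_{x,a,2}\|_2^2+\sum_x\Big\|u_0-\sum_az_{x,a}\Big\|_2^2.
\end{align*}
By (\ref{eq_mom}), $f$ and $g$ are real linear functions of the channel $\Phi_1$, with computable rational coefficients, and $g\geq0$ on $\Fqa$.

Let $\Phi\in\Fqa$ and $g(\Phi)=0$. As seen in the proof of Theorem \ref{th_main}, $\Phi$ is a limit of channels whose ancillas are full matrix algebras. We may hence take $\cl N$ to be an ultraproduct of matrix algebras. The operators $u_j$ are unitary. Setting $P_{x,a}=z_{x,a}u_0^*$, we see that $1-2P_{x,a}$ and $1-(1-{\rm i})P_{x,a}$ are unitary and that $\sum_aP_{x,a}=1$. Thus $P_{x,a}$ is normal, and its spectrum lies on two distinct circles through $0$ and $1$. It is therefore a projection. Partitions of unity in $\cl N$ lift to partitions of unity in the matrix algebras, so $f(\Phi)\leq\omega$.

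Conversely, any family of projections in the definition of $\omega$ arises in this way from a diagonal unitary $U$ with $u_0=I$. By compactness,
\begin{equation}\label{eq_pen}
\omega=\max\{f(\Phi):\Phi\in\Fqa,\ g(\Phi)=0\}=\inf_{k\in\bb N}\ \max_{\Fqa}\,(f-kg).
\end{equation}

Suppose that repeatability is decidable. Let $R>0$ be a computable number such that $\Fqa$ contains the ball of radius $R$ about $\Omega$. Given a rational $\varepsilon\in(0,1)$, choose a rational grid in $\mathfrak A$ that meets every open ball of radius $\varepsilon R$. It contains finitely many channels, and we can list the repeatable ones. These belong to $\Fqa$. On the other hand, if $\Phi\in\Fqa$, the open ball of radius $\varepsilon R$ about $(1-\varepsilon)\Phi+\varepsilon\Omega$ lies in $\operatorname{int}\Fqa$. By Theorem \ref{th_main}, it contains a channel from our list.

We can therefore compute each maximum on the right hand side of (\ref{eq_pen}) to any accuracy. Compute the $k$-th maximum to within $1/8$, for $k=1,2,\dots$, and stop when the result is less than $3/4$. This procedure stops precisely when the machine does not halt. Running it in parallel with the machine would decide the halting problem, which is impossible.
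\end{proof}

\end{document}
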